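\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Sharp Conditions for Gradient Estimates]{Sharp Conditions for Gradient Estimates of Mean Curvature Equations with Neumann Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much regularity of the domain and of the boundary data is needed in the gradient estimate of Ma and Xu for the Neumann problem of the prescribed mean curvature equation. In every dimension the estimate holds on $C^{1,\alpha}$ domains if and only if $\alpha\ge 1/2$. More precisely, let the unit normal have modulus of continuity $\sigma$, with $\sigma(s)/s^a$ nondecreasing for some $a>0$, and let the boundary data have modulus $\omega$. Then the estimate holds exactly when $\int_0\sigma(s)^{-2}ds=\infty$ and $\int_0\omega(s)s^{-1}ds<\infty$. An existence theorem follows.
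\end{abstract}

\section{Introduction}

A bound for the gradient is the central step in solving the prescribed mean curvature equation. Interior bounds go back to Finn \cite{F54} and to Bombieri, De Giorgi and Miranda \cite{BGM69}. Korevaar \cite{K86} later proved them by the maximum principle; see \cite{GT01} for the history. For the contact angle problem, bounds up to the boundary were obtained with integral methods by Ural'tseva \cite{U73}, Simon--Spruck \cite{SS76} and Gerhardt \cite{G76}, and with the maximum principle by Spruck \cite{Sp75}, Korevaar \cite{K88} and Lieberman \cite{L88}.

This paper concerns the Neumann problem
\begin{align}
\dv\Big(\frac{Du}{\sqrt{1+|Du|^2}}\Big)&=f(x,u)\quad\text{in }\Omega,\label{eq}\\
\frac{\partial u}{\partial\gamma}&=\psi(x,u)\quad\text{on }\partial\Omega,\label{bc}
\end{align}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with inward unit normal $\gamma$. Answering a question in Lieberman's book \cite[p.~360]{L13}, Ma and Xu \cite{MX} proved the gradient estimate for $\partial\Omega\in C^3$ and $\psi\in C^3$, and they remarked that $\psi\in C^2$ is enough. Xu \cite{X14} reached $\psi\in C^1$ on $C^3$ domains for $n=2,3$. The estimate was extended to semilinear oblique conditions by Xu--Xu \cite{XX17} and to product manifolds by Xu--Zhang \cite{XZ16}. Ma, Wang and Wei \cite{MWW18} obtained bounds independent of $\sup|u|$ for the constant mean curvature problem on strictly convex domains. Lieberman \cite{L18} treated $C^1$ oblique conditions on $C^3$ domains for a class of equations modelled on the false mean curvature equation.

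As far as we know, all earlier gradient estimates for \eqref{eq}--\eqref{bc} require bounds for the curvature of $\partial\Omega$ and for at least one derivative of $\psi$. We show that neither is needed, and we find the exact conditions that replace them.

A \emph{modulus} is a continuous nondecreasing function $\sigma$ on $[0,\infty)$ such that $\sigma(0)=0$ and $\sigma(s)/s$ is positive and nonincreasing. For the modulus of the boundary we assume throughout that
\begin{equation}\label{reg}
\sigma(s)/s^a\ \text{ is nondecreasing for some }a\in(0,1).
\end{equation}
We say that $\partial\Omega\in C^{1,\sigma}$ \emph{with constant} $\Lambda\ge1$ if $\Omega=\{\rho>0\}$ for a function $\rho\in C^1(\R^n)$ with
\begin{equation}\label{rho}
\begin{gathered}
|D\rho|\le1,\qquad |D\rho|\ge\Lambda^{-1}\ \text{ on }\{|\rho|\le\Lambda^{-1}\},\\
|D\rho(x)-D\rho(y)|\le\Lambda\sigma(|x-y|).
\end{gathered}
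\end{equation}
Our main result is the following.

\begin{Thm}\label{T1}
Let $\partial\Omega\in C^{1,\sigma}$ with constant $\Lambda$, and let $u\in C^1(\overline\Omega)\cap C^3(\Omega)$ solve \eqref{eq}--\eqref{bc} with $|u|\le M_0$. Suppose that $f\in C^1(\overline\Omega\times[-M_0,M_0])$ and that, for $|z|,|z'|\le M_0$,
\begin{gather}
f_z\ge0,\qquad |f|+|f_x|\le L_1,\label{f}\\
|\psi|\le L_2,\qquad|\psi(x,z)-\psi(x',z')|\le L_2\,\omega(|x-x'|+|z-z'|),\label{psi}
\end{gather}
where $\omega$ is a modulus. If
\begin{equation}\label{cond}
\int_0^1\frac{ds}{\sigma(s)^2}=\infty\qquad\text{and}\qquad\int_0^1\frac{\omega(s)}{s}\,ds<\infty,
\end{equation}
then
$$\sup_{\Omega}|Du|\le M,$$
where $M$ depends only on $n,\sigma,\omega,\Lambda,M_0,L_1,L_2$.
\end{Thm}

In particular the estimate holds for $\partial\Omega\in C^{1,1/2}$ and H\"older continuous $\psi$. It still holds if $\sigma(s)=\sqrt{s\log(1/s)}$ near $0$. The assumptions on $f$ are those of \cite{MX}, and as in that paper we rely on the classical interior estimate.

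\begin{Rem}[\cite{GT01,K86}]\label{R1}
Let $u\in C^3(\Omega)$ solve \eqref{eq} with $|u|\le M_0$, and let $f\in C^1$ satisfy \eqref{f}. Then $|Du(x)|$ is bounded in terms of $n,M_0,L_1$ and a positive lower bound for $\dist(x,\partial\Omega)$.
\end{Rem}

By approximation we obtain solutions for rough data.

\begin{Thm}\label{T2}
Let $\partial\Omega\in C^{1,\sigma}$, let $\psi=\psi(x)$ have modulus of continuity $\omega$ on $\partial\Omega$, and assume \eqref{cond}. Then \eqref{eq} with $f(x,u)=u$ has a solution $u\in C^\infty(\Omega)\cap C^{0,1}(\overline\Omega)$ which satisfies \eqref{bc} in the viscosity sense.
\end{Thm}

Both conditions in \eqref{cond} are necessary, already for minimal graphs.

\begin{Thm}\label{T3}
Let $n\ge2$ and $f=0$.

\emph{(i)} Suppose $\int_0^1\sigma^{-2}ds<\infty$. Then there are smooth domains $\Omega_j$, all of class $C^{1,\sigma}$ with the same constant, a single function $\psi\in C_c^\infty(\R^n)$, and uniformly bounded solutions $u_j\in C^\infty(\overline\Omega_j)$ of \eqref{eq}--\eqref{bc} with $\sup|Du_j|\to\infty$.

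\emph{(ii)} Suppose $\int_0^1\omega(s)s^{-1}ds=\infty$. Then there are a smooth convex domain $\Omega$, functions $\psi_j$ satisfying \eqref{psi} with the same $L_2$, and uniformly bounded solutions $u_j\in C^\infty(\overline\Omega)$ of \eqref{eq}--\eqref{bc} with $\psi=\psi_j$ and $\sup|Du_j|\to\infty$.
\end{Thm}

Thus the estimate fails for $\sigma(s)=s^\alpha$ with $\alpha<1/2$, and for $\sigma(s)=s^{1/2}\log^p(1/s)$ with $p>1/2$. We make no claim about moduli that violate \eqref{reg}. The first integral in \eqref{cond} is the one in the Yamada--Watanabe uniqueness criterion \cite{YW71}.

The boundary condition cannot be differentiated here, so we compare values of $u$ at pairs of points. This is the method of Ishii and Lions \cite{IL90}. It was applied to interior estimates for the mean curvature equation by Barles \cite{B91}, and to Neumann problems by Barles and Da Lio \cite{BD06}. Comparison of a graph with its vertical translates also underlies \cite{K86,K88}. These two-point arguments degenerate where the graph is nearly parallel to the wall $\partial\Omega\times\R$. We overcome this with a maximum principle in thin strips, based on the mean value inequality of Michael and Simon \cite{MS73}.

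Section 2 fixes the notation and states a two-point lemma. Section 3 contains the proof of Theorem \ref{T1}, followed by the proof of that lemma. Theorems \ref{T2} and \ref{T3} are proved in Sections 4 and 5.

\section{Preliminaries}

In Sections 2 and 3 the hypotheses of Theorem \ref{T1} are in force. The letters $C,c$ denote large and small positive constants depending only on the \emph{data} $n,\sigma,\omega,\Lambda,M_0,L_1,L_2$. The standard basis of $\R^{n+1}$ is $E_1,\dots,E_{n+1}$, and $\R^n$ is identified with $\R^n\times\{0\}$.

We may replace $\sigma$ by $\tilde\sigma=\max\{\sigma,\sqrt s\}$ and $a$ by $\min\{a,1/2\}$. Indeed, either $\tilde\sigma=\sigma$ near $0$, or $\tilde\sigma(s_j)^2=s_j$ for some $s_j\to0$. In the second case $\int_0^{s_j}\tilde\sigma^{-2}\ge1$, so the integral in \eqref{cond} still diverges. Thus we assume
\begin{equation}\label{sig}
\sigma(s)\ge\sqrt s,\qquad \sigma(\theta s)\le\max\{\theta,\theta^a\}\,\sigma(s)\quad(\theta>0).
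\end{equation}
We write $\lambda=\sigma^{-1}$ for the inverse function.

By \eqref{rho}, $\rho\le\dist(\cdot,\partial\Omega)$ in $\Omega$, and $\dist(x,\partial\Omega)\le\Lambda|\rho(x)|$ when $|\rho(x)|\le\Lambda^{-1}$. In a ball of radius $r\le c$ about a boundary point, $\Omega$ is the region above a graph of slope at most $C\sigma(r)$. In particular $|f(x,z)-f(y,z)|\le C|x-y|$.

A superscript $s$ denotes mollification at scale $s$ with a fixed even nonnegative kernel. We have
\begin{equation}\label{moll}
\begin{gathered}
|\rho^s-\rho|\le C_0s\sigma(s),\qquad |D\rho^s-D\rho|+|\partial_s\rho^s|\le C\sigma(s),\\
|D^j_{(x,s)}\rho^s|\le C\sigma(s)s^{1-j}\quad(j=2,3).
\end{gathered}
\end{equation}

Let $\Sigma$ be the graph of $u$, with gradient $\nabla$, Laplacian $\Delta$ and second fundamental form $A$. We regard functions of $x$ as functions on $\Sigma$. Put
$$v=\sqrt{1+|Du|^2},\qquad \nu=(-Du,1)/v,\qquad w=\nu\cdot E_{n+1}=1/v .$$
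The position vector $X$ satisfies $\Delta X=f\nu$, and $\Delta\nu=-|A|^2\nu-\nabla f$. By \eqref{f} and \eqref{moll},
\begin{equation}\label{jac}
\Delta w\le-|A|^2w-(1-w^2)f_z+L_1w,\qquad |\Delta\rho^s|\le C\sigma(s)/s\quad(s\le1).
\end{equation}

For $x,y\in\overline\Omega$ we write
$$m=\tfrac12(x+y),\qquad h=x-y,\qquad \e=h/|h| .$$
For a function $\Phi(m,h,t)$ we denote by $D$ the derivative in all variables and by $D'$ the derivative in $(m,t)$. The following lemma is proved at the end of Section 3.

\begin{Lem}\label{two}
Let $b\in\R$, and suppose that
$$Z(x,y)=|h|-\Phi\big(m,h,u(x)-u(y)-b\big)$$
has a local minimum on $\overline\Omega\times\overline\Omega$ at a pair with $u(x)>u(y)$. Suppose that $\Phi$ is $C^2$ near the corresponding point, and that $\Phi_t>0$ and $|D\Phi|\le1/10$ there.

\emph{(a)} If $x\in\partial\Omega$ (upper signs) or $y\in\partial\Omega$ (lower signs), then, with $\gamma$ and $\psi$ evaluated at that point,
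\begin{equation}\label{bd}
\tfrac12\Phi_m\cdot\gamma\le\pm(\e-\Phi_h)\cdot\gamma\mp\Phi_t\psi,\qquad \pm\e\cdot\gamma\le C\sigma(|h|).
\end{equation}

\emph{(b)} If $x,y\in\Omega$, then $\Phi_tDu(x)=\e-\Phi_h-\frac12\Phi_m$ and
\begin{equation}\label{int}
\begin{split}
\tr_{\e^\perp}\Phi_{mm}+2\Phi_{tt}\le C_*\Big(&|D\Phi||D'^2\Phi|+|D'\Phi||D'\Phi_h|+|D'\Phi|^2|\Phi_{hh}|\\
&+\frac{|D\Phi|^2|\Phi_m|^2}{|h|}+|\Phi_m|+|h|\Big),
\end{split}
\end{equation}
where $C_*$ depends only on the data.
\end{Lem}

We will twice produce such a minimum by sliding.

\begin{Rem}\label{slide}
Let $\mathcal S\subset\overline\Omega\times\overline\Omega\times[0,\infty)$ be compact, and suppose that $b=\max_{\mathcal S}(u(x)-u(y)-t)$ is positive. At a maximizing triple we have $u(x)>u(y)$. If $t>0$ there, and if $\mathcal S$ is given near this triple by $|h|\le\Phi$ with $\Phi$ continuous, then $Z$ has the local minimum $0$ at $(x,y)$. Indeed, a nearby pair with $Z<0$ would give, after a small decrease of $t$, a triple in $\mathcal S$ with a value larger than $b$.
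\end{Rem}

\section{Proof of Theorem \ref{T1}}

For $q,R>0$ consider the inequality
\begin{equation}\tag{$H_{q,R}$}
w\ge q\min\{\rho,R\}\quad\text{in }\Omega,
\end{equation}
and set
\begin{equation}\label{kap}
\tau=qR,\qquad\kappa=\min\Big\{1,\frac{\lambda(\tau)}{\tau R}\Big\}.
\end{equation}
The proof has six steps. Steps 1 and 2 establish $(H_{q,R})$ for some $q$ and $R$. Step 3 converts this into a modulus of continuity for $u$. Step 4 uses that modulus to increase $q$ by the factor $1+c\kappa$ at the next scale. Step 5 shows that the gradient is bounded as soon as $\lambda(\tau)/(\tau R)$ is large at one scale. Step 6 shows that \eqref{cond} forces such a scale to occur. Auxiliary letters are local to each proof.

\medskip
\noindent{\bf Step 1.} A maximum principle in thin strips.

\begin{Lem}\label{strip}
Let $0<s\le c$ and $F\ge0$. Let $W$ be continuous on $\{0\le\rho\le s\}$ and $C^2$ in $\{0<\rho<s\}$. Suppose that $W\le0$ on $\{\rho=0\}\cup\{\rho=s\}$, and that $\Delta W\ge-F$ where $W>0$. Then $W\le CFs^2$.
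\end{Lem}

\begin{proof}
We first show that there is $\beta>0$, depending on the data, such that for $X_0=(x_0,u(x_0))\in\Sigma$ and $0<s\le R\le c$,
\begin{equation}\label{area}
\begin{gathered}
\mathcal H^n(\Sigma\cap B_R(X_0))\le CR^n,\\
\mathcal H^n(\Sigma\cap B_R(X_0)\cap\{\rho<s\})\le C(s/R)^\beta R^n .
\end{gathered}
\end{equation}
On $\partial\Omega$ we have $v^2\ge1+\psi^2$, so $|u_\gamma|/v\le\theta:=L_2/\sqrt{1+L_2^2}<1$. Hence, for Lipschitz $\phi$,
\begin{equation}\label{weak}
\int_\Omega\frac{Du\cdot D\phi}{v}\le L_1\int_\Omega|\phi|+\theta\int_{\partial\Omega}|\phi| .
\end{equation}
Let $U$ be the truncation of $u-u(x_0)$ to $[-R,R]$. Then $Du\cdot DU/v\ge|DU|-1$. Taking for $\phi$ the product of $U$ and a cutoff function gives
\begin{equation}\label{bv}
\int_{\Omega\cap B_{KR}(x_0)}|DU|\le C(K)R^n
\end{equation}
for each fixed $K$. The area of $\Sigma\cap B_R(X_0)$ over a subset of $\Omega\cap B_R(x_0)$ is at most the integral of $1+|DU|$ over that subset. This proves the first bound in \eqref{area}.

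For the second we may assume $\dist(x_0,\partial\Omega)\le CR$. Choose coordinates in which locally $\Omega=\{x_n>g(x')\}$, with $|Dg|\le1$ and $\theta\sqrt{1+|Dg|^2}\le(1+\theta)/2$. Put $r=x_n-g(x')$, so that $r\le2\Lambda\rho$ in this part of $\Omega$. Let $\eta(x')$ be a cutoff function equal to $1$ for $|x'-x_0'|\le R$ and to $0$ for $|x'-x_0'|\ge2R$. Define
$$J(s)=\int_{\{0<r<s\}}\eta|DU|,\qquad 0<s\le2\Lambda R.$$
In \eqref{weak} take $\phi=\eta(x')\big(U(x)-U(x',g(x')+s)\big)$ on $\{r<s\}$, and $\phi=0$ elsewhere. For almost every $s$, the derivative of the second $U$ contributes at most $2sJ'(s)$. Integration along vertical segments bounds the boundary term by $\frac{1+\theta}2J(s)$. The remaining terms are at most $CsR^{n-1}$. Thus
$$\tfrac{1-\theta}{2}J(s)\le2sJ'(s)+CsR^{n-1}.$$
So $\tilde J=J+sR^{n-1}$ satisfies $\beta\tilde J\le s\tilde J'$ for some $\beta>0$. Integrating up to $2\Lambda R$ and using \eqref{bv} gives $\tilde J(s)\le C(s/R)^\beta R^n$, and \eqref{area} follows.

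Now suppose $S=\max W>0$, attained at $X_0$. The function $G=(W-S/2)_+^3$, extended by zero, belongs to $C^2_c(\Sigma)$ and satisfies $\Delta G\ge-FS^2$. Put $I(r)=r^{-n}\int_{\Sigma\cap B_r(X_0)}G$. As in \cite{MS73}, the divergence theorem applied to $G\,(X-X_0)$ gives
$$I'(r)\ge-L_1I(r)+\frac1{2r^{n+1}}\int_{\Sigma\cap B_r(X_0)}(r^2-|X-X_0|^2)\Delta G\ge-L_1I(r)-CrFS^2 .$$
Integrating over $(0,R)$ and using \eqref{area}, we find
$$S^3\le CI(R)+CR^2FS^2\le C(s/R)^\beta S^3+CR^2FS^2.$$
The lemma follows on taking for $R$ a large fixed multiple of $s$.
\end{proof}

\noindent{\bf Step 2.} A Hopf lemma for $w$. Its second part says that, where the bound is nearly attained, $\Sigma$ is not parallel to the wall.

\begin{Lem}\label{hopf}
There is $c_1\in(0,1)$ such that the following hold for $R\le c$ and $q>0$.

\emph{(i)} If $w\ge qR$ on $\{\rho=R\}$, then $w\ge(1-C\sigma(R))q\rho$ on $\{0\le\rho\le R\}$.

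\emph{(ii)} Suppose $qR\le1/4$ and $w\ge q\rho$ on $\{0\le\rho\le2R\}$. Then $|\nabla\rho|\ge c_1$ at each point where $\rho=R$ and $w\le(1+c_1)qR$.
\end{Lem}

\begin{proof}
Let $\tilde\rho=\rho^R-C_0R\sigma(R)$, so that $\rho-2C_0R\sigma(R)\le\tilde\rho\le\rho$.

(i) The function $W=q\tilde\rho-w$ is nonpositive on $\{\rho=0\}\cup\{\rho=R\}$. Where $W>0$ we have $w\le qR$, so \eqref{jac} gives $\Delta W\ge-Cq\sigma(R)/R$. By Lemma \ref{strip}, $W\le CqR\sigma(R)$. Hence $w\ge(1-C\sigma(R))q\rho$ on $\{R/2\le\rho\le R\}$. Now iterate, using $\sum_{j\ge0}\sigma(2^{-j}R)\le C\sigma(R)$.

(ii) Let $N=\pm D\rho^R/|D\rho^R|$, with either sign, and let $K\ge1$. On $\{0\le\rho\le2R\}$ set
$$W=1-3K\,\frac{w-q\tilde\rho}{qR}-K(1-\nu\cdot N)-16\Big(\frac{\tilde\rho}{R}-1\Big)^2 .$$
The three subtracted terms are nonnegative, and $W<0$ on $\{\rho=0\}\cup\{\rho=2R\}$. Where $W>0$ we have
$$\tfrac34qR\le w\le2qR\le\tfrac12,\qquad|\nabla\tilde\rho|^2\le1-(\nu\cdot N)^2\le2/K .$$
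At such points \eqref{jac}, \eqref{moll} and the formula for $\Delta\nu$ give
$$-\frac{\Delta w}{qR}\ge\frac34(|A|^2+f_z)-2L_1,\qquad
\Delta(\nu\cdot N)\ge-2|A|^2-f_z-\frac{C\sigma(R)}{R^2}.$$
Therefore $\Delta W\ge-(64/K+CK\sigma(R))R^{-2}$ where $W>0$. Fix $K$ large, and then take $R$ small. Lemma \ref{strip} yields $W\le1/4$.

At the given point, $(w-q\tilde\rho)/(qR)\le c_1+C\sigma(R)$ and $|\tilde\rho/R-1|\le C\sigma(R)$. If $c_1\le1/(24K)$ and $R$ is small, the two choices of sign give $K(1-|\nu\cdot N|)\ge1/2$. So $|\nabla\rho^R|\ge c$, and \eqref{moll} gives (ii) after decreasing $c_1$.
\end{proof}

By Remark \ref{R1} and part (i), there are $q_0,R_*\in(0,1]$, depending only on the data, such that
\begin{equation}\label{start}
(H_{q_0,R})\ \text{ holds for all }R\le R_* .
\end{equation}

\noindent{\bf Step 3.} A modulus of continuity.

\begin{Lem}\label{mod}
There is $c_2\in(0,1)$ with the following property. If $(H_{q,R})$ holds with $R,\tau\le1$, then
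$$u(x)-u(y)\ge R/8\quad\Longrightarrow\quad|x-y|\ge c_2\kappa\tau R .$$
\end{Lem}

\begin{proof}
Let $\ell_0=\delta\kappa\tau R$, where $\delta>0$ is chosen last. We write $o(1)$ for quantities that tend to $0$ with $\delta$, at a rate depending only on the data. Put $S(t)=k^{-1}\sinh kt$ with $k^2=C_*$, and
$$r=\max_{x,y\in\overline\Omega}\frac{S(u(x)-u(y))}{1+|x-y|/\ell_0}.$$
If $r<R/16$, the lemma holds with $c_2=\delta$. So suppose $r\ge R/16$, and set
$$\Phi^0(t)=\ell_0\big(S(t)/r-1\big).$$
Then $|x-y|\ge\Phi^0(u(x)-u(y))$ for all pairs. Equality holds at some pair $(x_0,y_0)$, with midpoint $m_0$, for which $t_0=u(x_0)-u(y_0)$ and $\ell=|x_0-y_0|$ are positive.

On $[0,2M_0]$ we have $t\le S(t)\le Ct$ and $1\le S'\le C$. Hence
$$0<\Phi^0_t\le C\delta\tau,\qquad\ell\le C\delta\tau t_0,\qquad qt_0\ge c\tau(1+\ell/\ell_0).$$
Since $\ell_0\le\delta\lambda(\tau)$, we also have $\sigma(\ell)\le\delta^a\tau(1+\ell/\ell_0)$. Put $\vartheta=\min\{1,qt_0\}$ and $s=\ell/\vartheta$. These inequalities and \eqref{sig} give
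\begin{equation}\label{small}
\sigma(\ell)+\Phi^0_t=o(1)\vartheta,\qquad \ell\le s\le\ell/\vartheta^2\le\sigma(\ell)^2/\vartheta^2=o(1).
\end{equation}

If $x_0,y_0\in\Omega$, then \eqref{int} gives $\Phi^0_{tt}\le C_*\ell$. This is false, because $\Phi^0_{tt}(t_0)=k^2(\ell+\ell_0)$. So one of the two points, say $p$, lies on $\partial\Omega$. Rotate so that $\gamma(p)=E_n$. By \eqref{bd} and \eqref{small},
\begin{equation}\label{tang}
|(x_0-y_0)\cdot E_n|\le\ell/8 .
\end{equation}

Next we claim that
\begin{equation}\label{layer}
|h|\le2\ell\ \text{ and }\ u(x)-u(y)\ge t_0/4\quad\Longrightarrow\quad|\rho(m)|\le16s .
\end{equation}
Clearly $\rho(m)\ge-\ell$. If $\rho(m)\ge2\ell$, the segment $[x,y]$ lies in $\{\rho\ge\rho(m)/2\}$, and $(H_{q,R})$ gives
$$t_0/4\le2\ell\max\{2/(q\rho(m)),\,1/\tau\}.$$
The second alternative contradicts $\ell\le C\delta\tau t_0$. The first gives \eqref{layer}.

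We now perturb $\Phi^0$. Let $\xi=(\xi',\xi_n)=(m-m_0)/s$ and $\eta=h/\ell$. With $K_1=18\Lambda$, $K_2=8^3\exp K_1$ and $K_0^2=K_1^2+8n\exp(2K_1)+1$, set
\begin{gather*}
g(\xi)=\exp\xi_n-1-\frac{\exp(-K_1)}{8n}|\xi'|^2,\qquad
\chi(\eta)=K_2\big[(|\eta|-1)^2+(|\eta_n|-\tfrac18)_+^3\big],\\
\Phi=\Phi^0(t)+\epsilon\ell\big(g(\xi)-\chi(\eta)\big).
\end{gather*}
Here $\epsilon$ is a small constant, fixed below before $\delta$. Minimize $Z$, with $b=0$, over the pairs in $\overline\Omega\times\overline\Omega$ with $|\xi|\le K_0$ and $\frac12\le|\eta|\le\frac32$. By \eqref{tang}, $Z(x_0,y_0)=0$. So $Z\le0$ at a minimizing pair $(x,y)$. Writing $t=u(x)-u(y)$, we deduce that $g\ge\chi$ there, and that $\Phi^0(t)\ge\ell/4$ if $\epsilon$ is small.

The last inequality gives $S(t)\ge S(t_0)/4\ge S(t_0/4)$, so \eqref{layer} applies. Since $|\rho(m_0)|\le s$ and
$$\rho(m)-\rho(m_0)=s\big(|D\rho(p)|\xi_n+o(1)\big),$$
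we obtain $|\xi_n|\le K_1$. Now $g\ge\chi$ gives
$$|\xi|<K_0,\qquad\big||\eta|-1\big|\le\tfrac18,\qquad|\eta_n|\le\tfrac14 .$$
Thus $(x,y)$ is a local minimum of $Z$ on $\overline\Omega\times\overline\Omega$, and $|\e\cdot E_n|\le1/3$.

{\bf Case 1.} $x$ or $y$ lies on $\partial\Omega$. At that point $\gamma=E_n+o(1)$, so
$$\Phi_m\cdot\gamma=\epsilon\vartheta\,Dg\cdot\gamma\ge c\epsilon\vartheta.$$
Moreover
\begin{align*}
\pm(\e-\Phi_h)\cdot\gamma={}&\pm\e\cdot\gamma\,\big(1+2\epsilon K_2(|\eta|-1)\big)\\
&\pm3\epsilon K_2(|\eta_n|-\tfrac18)_+^2\operatorname{sgn}(\eta_n)\gamma_n .
\end{align*}
The second inequality in \eqref{bd} gives $\pm\eta_n\le o(1)$. So the last term is nonpositive, and the first is at most $C\sigma(\ell)$. By \eqref{bd} and \eqref{small}, $c\epsilon\vartheta\le o(1)\vartheta$, a contradiction.

{\bf Case 2.} $x,y\in\Omega$. We have $\tr_{\e^\perp}D^2g\ge(\frac89-\frac14)\exp(-K_1)$ and $D'\Phi_h=0$. For small $\delta$ we also have
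$$|D\Phi|\le C\epsilon,\quad|D'\Phi|\le C\epsilon\vartheta,\quad|D'^2\Phi|\le C\epsilon\frac{\vartheta^2}{\ell}+\Phi^0_{tt},\quad|\Phi_{hh}|\le\frac{C\epsilon}\ell .$$
Hence \eqref{int} gives
$$c\epsilon\frac{\vartheta^2}\ell+2\Phi^0_{tt}\le C\epsilon\Big(\epsilon\frac{\vartheta^2}{\ell}+\Phi^0_{tt}\Big)+C .$$
Since $\Phi^0_{tt}>0$, for a fixed small $\epsilon$ this bounds $\vartheta^2/\ell$. That contradicts \eqref{small} for small $\delta$.
\end{proof}

For $q=q_0$ we have $\kappa\tau R=\min\{q_0R^2,\lambda(q_0R)\}\ge cR^{1/a}$. So \eqref{start} and Lemma \ref{mod} give
\begin{equation}\label{holder}
|u(x)-u(y)|\le C|x-y|^a .
\end{equation}

\noindent{\bf Step 4.} Improvement of $q$.

\begin{Lem}\label{gain}
There are $c_3\in(0,1)$ and $C_3$ with the following property. Suppose that $(H_{q,4R})$ holds and that $R,\tau\le c$, where $\tau,\kappa$ are given by \eqref{kap}. Then $(H_{q',R/2})$ holds with
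$$q'=q\,(1+c_3\kappa)\big(1-C_3(\sigma(R)+\tau)\big).$$
\end{Lem}

\begin{proof}
Put $\delta=\sigma(R)+\tau$. It is enough to prove, for a small constant $\epsilon$, that
\begin{equation}\label{goal}
w\ge\tau(1+\epsilon\kappa-C\delta)\quad\text{on }\{\rho=R\}.
\end{equation}
Indeed, Lemma \ref{hopf}(i) then gives $w\ge q'\rho$ on $\{\rho\le R\}$, while $w\ge qR\ge q'R/2$ on $\{\rho\ge R\}$. Also, \eqref{goal} is immediate if $\kappa\le K\delta$ for a fixed constant $K$. So we assume $\kappa\ge K\delta$, with $K\ge1$ chosen at the end.

Define
$$\zeta(T,\varrho)=T-(T+\varrho)^2,\qquad\Theta=\exp(\beta\zeta)-1 .$$
Since $\zeta_T-\zeta_\varrho=1$, we can fix $\beta\ge1$ so that
\begin{equation}\label{sub}
\mu\Theta_{\varrho\varrho}+2\Theta_{TT}\ge1\quad\text{on }\{\zeta\ge0\},\ \text{ for all }\mu\in[c_1^2/4,1].
\end{equation}
Fix $m_0$ with $\rho(m_0)=R$, and put
\begin{gather*}
T=\frac tR,\qquad\varrho=\frac{\rho^R(m)-\rho^R(m_0)}R,\qquad\tilde\rho=\rho^R-(C_0+7)\delta R,\\
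\Phi(m,t)=qt\tilde\rho(m)+\epsilon\kappa\tau R\,\Theta(T,\varrho).
\end{gather*}
Let $\mathcal S$ be the set of $(x,y,t)$ with $\zeta\ge0$ and $|h|\le\min\{R,\Phi\}$. On $\mathcal S$ we have $\varrho\ge-2$, and hence $0\le T\le4$ and $\varrho\le1/4$. So $\mathcal S$ is compact, and $|h|\le\Phi\le7\tau R<R$ on $\mathcal S$ if $\epsilon$ is small. Consequently
\begin{equation}\label{seg}
\tilde\rho(m)\le\rho\le2R\quad\text{on the segment }[x,y].
\end{equation}

We claim that $u(x)-u(y)\le t$ on $\mathcal S$. If not, take a maximizing triple as in Remark \ref{slide}. If $\zeta=0$ there, then $0<|h|\le qt\tilde\rho(m)$. By \eqref{seg} and $(H_{q,4R})$,
$$u(x)-u(y)\le|h|/(q\tilde\rho(m))\le t,$$
a contradiction. So $\zeta>0$. Hence $t>0$ and $|h|=\Phi$, and $Z$ has a local minimum at $(x,y)$.

We show next that
\begin{equation}\label{away}
\tilde\rho(m)\ge c\kappa R .
\end{equation}
This is clear if $\rho(m)\ge R/3$. Otherwise $\varrho\le-1/2$, and $\zeta\ge0$ forces $T\ge1/8$. Then $u(x)-u(y)\ge R/8$, so Lemma \ref{mod} gives
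$$c_2\kappa\tau R\le|h|=\Phi\le4\tau\tilde\rho(m)_++C\epsilon\kappa\tau R .$$
This proves \eqref{away} for small $\epsilon$. By \eqref{seg}, it follows that $x,y\in\Omega$.

By \eqref{away}, $\Phi_t=q\tilde\rho(m)(1+O(\epsilon))>0$. Also $|D\Phi|\le C\tau$. Lemma \ref{two}(b) and \eqref{seg} now give, at $x$,
$$\nu=-\e+O(\tau),\qquad w\le(1+C\tau)\Phi_t\le(1+c_1)q\rho(x),$$
provided that $\epsilon$ and $\tau$ are small. We fix such an $\epsilon$. Lemma \ref{hopf}(ii), with $\rho(x)$ in place of $R$, gives $|\nabla\rho|\ge c_1$ at $x$. Hence the projection of $D\rho^R(m)$ onto $\e^\perp$ has length between $c_1/2$ and $1$. By \eqref{sub} and \eqref{moll},
$$\tr_{\e^\perp}\Phi_{mm}+2\Phi_{tt}\ge\epsilon\kappa q-Cq\sigma(R).$$

For the right side of \eqref{int}, note that $\Phi_h=0$ and $|D'^2\Phi|\le Cq$. Since $|\zeta_\varrho|\le2\sqrt T$, we have $|\Phi_m|\le C\tau\sqrt T$. By \eqref{away}, $|h|\ge c\kappa\tau RT$. So the right side is at most
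$$C\big(q\tau+q\tau^2/\kappa+\tau\big)\le Cq\delta .$$
Thus $\epsilon\kappa\le C\delta$, which is false if $K$ is large. The claim is proved.

Apply the claim to pairs with midpoint $m_0$ and $|h|=\Phi(m_0,t)$, and let $t\downarrow0$. This is allowed because $\zeta(T,0)=T-T^2>0$ for small $T>0$. We get $|Du(m_0)|\,\Phi_t(m_0,0)\le1$, where
$$\tau(1+\epsilon\kappa-C\delta)\le\Phi_t(m_0,0)\le C\tau .$$
Since $w=(1+|Du|^2)^{-1/2}$, this gives \eqref{goal}.
\end{proof}

\noindent{\bf Step 5.} A criterion for the gradient bound. This is the only step that uses the continuity of $\psi$. The term $V^t\cdot h$ below plays the role of the correction $\psi\dist(\cdot,\partial\Omega)$ in \cite{MX}.

\begin{Lem}\label{lip}
There is $c_4>0$ with the following property. Let $0<r,\mu\le c_4$ and $\sigma(\mu r)\le c_4\mu$. Suppose that $|x-y|\ge2\mu r$ whenever $u(x)-u(y)\ge r$. Then $|Du|\le2/\mu$ in $\Omega$.
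\end{Lem}

\begin{proof}
The function $\omega_1(s)=\omega(s^a)+s^a$ is a modulus, and $\int_0^1\omega_1(s)s^{-1}ds<\infty$. By \eqref{holder}, the field $V=\psi(x,u(x))\gamma(x)$ on $\partial\Omega$ has modulus $C\omega_1$. Extend it to a bounded field on $\R^n$ with modulus $C\omega_1$.

Let $\epsilon_0(t)=\omega_1(t)+\sigma(\mu t)/\mu$. Let $\epsilon(t)$ be the average of $\epsilon_0(\theta t)$ against a fixed smooth probability density in $\theta\in(1,2)$. Then
$$\epsilon_0\le\epsilon\le2\epsilon_0,\qquad t|\epsilon'|+t^2|\epsilon''|\le C\epsilon .$$
We will fix constants $1\le K_1\le K_2$, and afterwards $c_4$. We write $o(1)$ for quantities that tend to $0$ with $c_4$ when $K_1,K_2$ are fixed. The constants $C$ do not depend on $K_1,K_2$. By \eqref{sig},
$$\epsilon(r)+\int_0^r\frac{\epsilon(t)}t\,dt=o(1).$$

Define $g$ by $g(0)=0$, $g'(0)=1$ and $g''=K_2\epsilon/t$. Then $g'=1+o(1)$ on $[0,r]$. Set
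\begin{gather*}
B(m,t)=t\epsilon(t)\tanh\frac{\rho^t(m)}t,\\
\Phi(m,h,t)=\mu\big[g(t)-g'(t)V^t(m)\cdot h+K_1B(m,t)\big].
\end{gather*}
The function $\Phi$ extends continuously to $t=0$. From \eqref{moll} and the exponential decay of the derivatives of $\tanh$, we have $|D'^jB|\le C\epsilon t^{1-j}$ for $j=0,1,2$. Also $|V^t-V|\le C\epsilon$, and $|D'^j(g'V^t)|\le CK_2\epsilon t^{-j}$ for $j=1,2$. Hence, for $|h|\le2\mu t$ and $0<t\le r$,
\begin{equation}\label{der}
\begin{gathered}
\Phi=\mu t(1+o(1)),\qquad\Phi_h=-\mu g'V^t,\\
D'\Phi=\mu\big[D'(g+K_1B)+o(1)\epsilon\big],\\
D'^2\Phi=\mu\big[D'^2(g+K_1B)+o(1)\epsilon/t\big].
\end{gathered}
\end{equation}
In particular $\Phi_t>0$ and $|D\Phi|\le C\mu$.

Let $\mathcal S=\{(x,y,t):0\le t\le r,\ |h|\le\Phi\}$. On $\mathcal S$ we have $|h|\le\mu t(1+o(1))+C\mu|h|$, so $|h|\le\frac32\mu t$. We claim that $u(x)-u(y)\le t$ on $\mathcal S$. If not, take a maximizing triple. Then $t>0$ because $h\ne0$, and $t<r$ by the hypothesis of the lemma. By Remark \ref{slide}, $Z$ has a local minimum at $(x,y)$, and $|h|=\Phi\ge\mu t/2$.

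{\bf Case 1.} $x$ or $y$ lies on $\partial\Omega$. The midpoint $m$ is within $\mu t$ of that point, so $\rho^t(m)/t=o(1)$. With \eqref{moll} this gives
$$B_t=o(1)\epsilon,\qquad B_m\cdot\gamma\ge\frac{\epsilon}{2\Lambda},\qquad V^t(m)\cdot\gamma=\psi+O(\epsilon).$$
By \eqref{der}, $|\Phi_h\cdot\gamma+\Phi_t\psi|\le C\mu\epsilon$. Also $\sigma(|h|)\le2\mu\epsilon$. So \eqref{bd} gives $K_1\mu\epsilon\le C\mu\epsilon$. We fix $K_1$ so large that this is false.

{\bf Case 2.} $x,y\in\Omega$. By \eqref{der}, the left side of \eqref{int} is at least $(2K_2-CK_1)\mu\epsilon/t$. On the right side we use
$$|D'^2\Phi|+|D'\Phi_h|\le CK_2\mu\epsilon/t,\quad|\Phi_m|\le CK_1\mu\epsilon,\quad\Phi_{hh}=0,\quad\epsilon\ge t^a.$$
Each term there is $o(1)\mu\epsilon/t$. This is a contradiction if $K_2$ is large and $c_4$ is small.

The claim follows. By \eqref{der}, $\mathcal S$ contains all triples with $|h|=\mu t/2$ and $0<t\le r$. Hence $u(x)-u(y)\le2|x-y|/\mu$ for all nearby $x,y$.
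\end{proof}

\noindent{\bf Step 6.} Conclusion of the proof.

Let $R_k=8^{-k}R_0$, with $4R_0\le R_*$. Starting from the number $q_0$ in \eqref{start}, define
$$q_{k+1}=q_k(1+c_3\kappa_k)(1-C_3\delta_k),\qquad\delta_k=\sigma(R_k)+\tau_k,$$
where $\tau_k,\kappa_k$ are given by \eqref{kap} with $q=q_k$ and $R=R_k$. These sequences do not depend on $u$. By induction,
$$\delta_k\le8^{-ak}\sigma(R_0)+4^{-k}R_0,\qquad \tau_k/16\le\tau_{k+1}\le\tau_k/4,$$
if $R_0$ is small. We fix $R_0$ so small that $C_3\sum\delta_k\le1/2$ and that all $R_k,\tau_k$ meet the smallness requirements of Lemmas \ref{gain} and \ref{lip}. Then $(H_{q_k,4R_k})$ holds for all $k$.

The numbers $A_k=q_k^{-1}\prod_{j<k}(1-C_3\delta_j)$ satisfy $A_k\ge1/(2q_k)$ and $A_{k+1}=A_k/(1+c_3\kappa_k)$. Thus $A_k-A_{k+1}\ge c_3\kappa_k/(4q_k)$, and so
\begin{equation}\label{sum}
\sum_k\kappa_k/q_k<\infty .
\end{equation}
Let $K=\max\{1,(4c_2c_4)^{-1/a}\}$, and suppose that $\lambda(\tau_k)\le K\tau_kR_k$ for every $k$. Then
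$$\frac{\kappa_k}{q_k}\ge\frac{\lambda(\tau_k)}{K\tau_k^2}\ge\frac{\lambda(\tau_k)}{256K\tau_{k+1}^2}\ge\frac1{256K}\int_{\lambda(\tau_{k+1})}^{\lambda(\tau_k)}\frac{ds}{\sigma(s)^2}.$$
By \eqref{cond}, this contradicts \eqref{sum}.

So there is an index $k$, depending only on the data, with $\lambda(\tau_k)>K\tau_kR_k$. In particular $\kappa_k=1$. Put $r=R_k/8$ and $\mu=4c_2\tau_k$. By Lemma \ref{mod}, $|x-y|\ge2\mu r$ whenever $u(x)-u(y)\ge r$. Moreover
$$\sigma(\mu r)\le\sigma(\lambda(\tau_k)/K)\le K^{-a}\tau_k\le c_4\mu .$$
Lemma \ref{lip} gives $|Du|\le1/(2c_2\tau_k)$, and Theorem \ref{T1} is proved.\qed

\medskip
It remains to prove the two-point lemma.

\begin{proof}[Proof of Lemma \ref{two}]
We have
$$D_xZ=\e-\Phi_h-\tfrac12\Phi_m-\Phi_tDu(x),\qquad D_yZ=-\e+\Phi_h-\tfrac12\Phi_m+\Phi_tDu(y).$$
At a boundary point the derivative of $Z$ along $\gamma$ is nonnegative. This is the first inequality in \eqref{bd}. If $x\in\partial\Omega$, then
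$$0\le\rho(y)\le-D\rho(x)\cdot h+\Lambda|h|\sigma(|h|),$$
which gives the second. The case $y\in\partial\Omega$ is the same.

For (b), the first identity is $D_xZ=0$. Regard $Z$ as the restriction to $\Sigma\times\Sigma$ of
$$\mathcal Z(X,Y)=|h|-\Phi(m,h,z-z'-b),\qquad X=(x,z),\quad Y=(y,z').$$
At the minimum, the vectors
\begin{align*}
P&=D_X\mathcal Z=(\e-\Phi_h-\tfrac12\Phi_m,\,-\Phi_t),\\
Q&=-D_Y\mathcal Z=(\e-\Phi_h+\tfrac12\Phi_m,\,-\Phi_t)
\end{align*}
are normal to $\Sigma$. Since $\Phi_t>0$, we have $P=-|P|\nu(X)$ and $Q=-|Q|\nu(Y)$. Note that $|P-Q|=|\Phi_m|$.

Let $\Pi$ be the plane spanned by $\e$ and $E_{n+1}$. Let $\pi$ be the orthogonal projection onto $\Pi^\perp$, and let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\Pi^\perp$. Write $P/|P|=\sqrt{1-|\xi|^2}\,N+\xi$, with $\xi\in\Pi^\perp$ and $N\in\Pi$ a unit vector. Put
$$T_i(P)=e_i-(\xi\cdot e_i)\Big(N+\frac{\xi}{1+\sqrt{1-|\xi|^2}}\Big),\qquad i<n .$$
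Let $T_n(P)$ be the unit vector in $\Pi$ that is orthogonal to $N$ and has positive last component. A direct check shows that $T_1(P),\dots,T_n(P)$ is an orthonormal basis of $P^\perp$. Define $T_i(Q)$ in the same way.

For $i<n$, the map $P\mapsto T_i(P)$ is smooth, $T_i(\e)=e_i$, and the derivative of $\pi T_i$ vanishes at $\e$. Hence
\begin{equation}\label{frame}
\begin{gathered}
T_i(P)=e_i+O(|D\Phi|),\qquad|T_i(P)-T_i(Q)|\le C|\Phi_m|,\\
|\pi(T_i(P)-T_i(Q))|\le C|D\Phi||\Phi_m| .
\end{gathered}
\end{equation}
Both $T_n(P)$ and $T_n(Q)$ lie in $\Pi$ and equal $E_{n+1}+O(\Phi_t)$.

Let $V_i=(T_i(P),T_i(Q))$ for $i<n$, and let $V_n=(T_n(P),0)$ and $V_{n+1}=(0,T_n(Q))$. Add the second derivatives of $Z$ along the geodesics of $\Sigma\times\Sigma$ with these initial velocities. Using $\Delta X=f\nu$, we get
$$0\le\sum_{i=1}^{n+1}D^2\mathcal Z[V_i,V_i]-|P|f(X)+|Q|f(Y).$$
Since $u(x)>u(y)$ and $f_z\ge0$, the last two terms add up to at most $C(|h|+|\Phi_m|)$.

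The Hessian of $|h|$ on a vector $(T,T')$ equals $|\pi(T-T')|^2/|h|$. It vanishes on $V_n$ and $V_{n+1}$. By \eqref{frame}, it is at most $C|D\Phi|^2|\Phi_m|^2/|h|$ on the other $V_i$.

Finally, in the variables $(m,h,t)$ we have
\begin{align*}
V_i&=\big(e_i+O(|D\Phi|),\,O(|\Phi_m|),\,O(|\Phi_m|)\big),&&i<n,\\
V_i&=(0,0,\pm1)+O(\Phi_t),&&i=n,n+1 .
\end{align*}
So $\sum D^2\Phi[V_i,V_i]$ differs from $\tr_{\e^\perp}\Phi_{mm}+2\Phi_{tt}$ by at most a constant times the first three terms on the right of \eqref{int}. This proves \eqref{int}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Denote the left side of \eqref{eq} by $\mathcal Mu$. The viscosity sense \cite{CIL92} means the following. If $\phi\in C^2(\R^n)$ and $u-\phi$ has a local maximum relative to $\overline\Omega$ at $x\in\partial\Omega$, then $\phi_\gamma\ge\psi$ or $\mathcal M\phi\ge u$ at $x$. At a local minimum the inequalities are reversed.

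Extend $\psi$ to a bounded function on $\R^n$ with the same modulus. Let $\psi_j=\psi^{1/j}$ and $\Omega_j=\{\rho^{1/j}>0\}$. For large $j$, the sets $\Omega_j$ are smooth, bounded and of class $C^{1,\sigma}$ with constant $2\Lambda$. They converge to $\Omega$ together with their boundaries and their normals $\gamma_j$.

Ma and Xu \cite{MX} proved that, on a bounded $C^3$ domain with $C^3$ data $\psi(x)$, the problem $\mathcal Mu=u$, $u_\gamma=\psi$ has a solution in $C^2(\overline\Omega)$. Let $u_j$ be this solution for $(\Omega_j,\psi_j)$. It is smooth in $\Omega_j$.

Fix $s$ so small that $D\rho^s\cdot\gamma_j\ge1/(4\Lambda)$ on $\partial\Omega_j$ for large $j$, and fix $K>4\Lambda\sup|\psi|$. The inward normal derivative of $u_j+K\rho^s$ is positive, so this function attains its maximum in $\Omega_j$. At that point $u_j=\mathcal Mu_j\le\mathcal M(-K\rho^s)\le C$. The same argument applies to $-u_j$. So $|u_j|\le M_0$, with $M_0$ independent of $j$.

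Theorem \ref{T1} now bounds $|Du_j|$ uniformly. Extend the $u_j$ to $\R^n$ with a common Lipschitz constant. A subsequence converges locally uniformly to a Lipschitz function $u$. By interior elliptic estimates, $u$ is a smooth solution in $\Omega$.

Suppose that $u-\phi$ has a local maximum at $x\in\partial\Omega$; we may take it to be strict. Then $u_j-\phi$ has local maxima on $\overline\Omega_j$ at points $x_j\to x$. If $x_j\in\Omega_j$, then $\mathcal M\phi\ge u_j$ at $x_j$. If $x_j\in\partial\Omega_j$, then $D\phi\cdot\gamma_j\ge\psi_j$ at $x_j$. Letting $j\to\infty$ gives the required alternative. Minima are treated in the same way.\qed

\section{Proof of Theorem \ref{T3}}

Both examples come from the Weierstrass representation: if $\phi_1,\phi_2,\phi_3$ are holomorphic and $\sum\phi_k^2=0$, then $x_k=\operatorname{Re}\int_0^\zeta\phi_k$ parametrizes a minimal surface. We write $\zeta=y+iz$ and work in a small rectangle
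$$\mathcal Q=\{0\le y\le3\delta,\ |z|\le3\delta\}.$$
Points of $\R^n$ are written $(x_1,x_2,x'')$, and the solutions will not depend on $x''$.

\begin{proof}[Proof of (i)]
Let $\lambda=\sigma^{-1}$, so that $\lambda(s)/s$ is nondecreasing. By Fubini's theorem,
$$\int_0^1\frac{\lambda(s)}{s^3}\,ds\le\frac12\int_0^{\lambda(1)}\frac{ds}{\sigma(s)^2}<\infty.$$
Therefore
$$F(\zeta)=\alpha+i\beta=\int_0^1\frac{\zeta}{\zeta+s}\,\frac{\lambda(s)}{s^2}\,ds$$
is holomorphic off $[-1,0]$, has bounded derivative on $\mathcal Q\setminus\{0\}$, and tends to $0$ at $0$. The integrand has nonnegative real part, and $\operatorname{Re}\frac\zeta{\zeta+s}\ge\frac19$ for $s\le2|\zeta|$. Hence
\begin{equation}\label{low}
\alpha(\zeta)\ge\frac{\lambda(|\zeta|)}{18|\zeta|}\quad\text{on }\mathcal Q\setminus\{0\}.
\end{equation}
Take $\delta$ so small that $|F|\le1/10$ on $\mathcal Q$, and let $(\phi_1,\phi_2,\phi_3)=(-i\sinh F,\cosh F,-i)$. Then $x_3=z$, and $\mathbf x=(x_1,x_2)$ satisfies
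$$\partial_y\mathbf x=\cosh\alpha\,(\sin\beta,\cos\beta),\qquad\partial_z\mathbf x=\sinh\alpha\,(\cos\beta,-\sin\beta).$$

Join $\zeta,\zeta'\in\mathcal Q$ by one segment parallel to each axis. The two displacements of $\mathbf x$ lie in narrow cones about the two coordinate axes. On at least half of the segment in the $z$ direction, the distance to $0$ is at least $|z-z'|/4$. So \eqref{low} gives
$$|\mathbf x(\zeta)-\mathbf x(\zeta')|\ge c\big(|y-y'|+\lambda(|z-z'|/4)\big).$$
Thus $\mathbf x$ is injective, and its inverse has modulus $C\sigma$.

Regard $y$ and $u=z$ as functions on $\mathbf x(\mathcal Q)$. Away from the origin they are smooth up to the boundary, $u$ solves the minimal surface equation, and
$$Du=\frac{(\cos\beta,-\sin\beta)}{\sinh\alpha},\qquad Dy=\frac{(\sin\beta,\cos\beta)}{\cosh\alpha}.$$
So $Du\cdot Dy=0$, and $|Du|\to\infty$ at the origin. Since $F$ is Lipschitz in $\zeta$, the curve $\{y=0\}$ and the function $y$ are of class $C^{1,\sigma}$, up to and including the origin.

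Let $\chi\ge0$ be smooth, even and convex, with zero set $[-\delta,\delta]$ and $\chi(2\delta)=\delta^2$. On $\mathbf x(\mathcal Q)\times\R^{n-2}$ put
$$\Gamma=(y-\delta)^2+|x''|^2+\chi(u),\qquad\Omega_\epsilon=\{\Gamma<\delta^2-\epsilon\},\qquad\epsilon\ge0 .$$
The gradients of the three terms of $\Gamma$ are mutually orthogonal, so $D\Gamma\neq0$ where $\Gamma>0$. The set $\overline\Omega_0$ meets $\{\zeta=0\}$ only at the origin, and $\chi(u)=0$ near the origin. So $\Gamma$ is $C^{1,\sigma}$ on $\overline\Omega_0$ and smooth except at the origin.

By Whitney's extension theorem, a small multiple of $\delta^2-\Gamma$ extends to a function $\rho$ that defines $\Omega_0$ as in \eqref{rho}. Subtracting constants from $\rho$ shows that, for small $\epsilon>0$, the smooth domains $\Omega_\epsilon$ are $C^{1,\sigma}$ with a common constant. On $\partial\Omega_\epsilon$ we have
$$u_\gamma=-\chi'(u)|Du|^2/|D\Gamma| .$$
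The right side does not depend on $\epsilon$. It vanishes near the origin and is smooth near the rest of $\partial\Omega_0$. So near $\partial\Omega_0$ it agrees with some $\psi\in C_c^\infty(\R^n)$. Finally, $|u|\le2\delta$, while $\sup_{\Omega_\epsilon}|Du|\to\infty$ as $\epsilon\to0$. The restrictions of $u$ to $\Omega_{1/j}$, for large $j$, prove (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Let
$$H(\zeta)=\int_0^1\frac{s+2\zeta}{(s+\zeta)^2}\,\omega(s)\,ds,\qquad H'(\zeta)=-2\zeta\int_0^1\frac{\omega(s)}{(s+\zeta)^3}\,ds .$$
Since $\omega(s)\le\omega(|\zeta|)(s+|\zeta|)/|\zeta|$, we have $|H'(\zeta)|\le C\omega(|\zeta|)/|\zeta|$ on $\mathcal Q\setminus\{0\}$. On the positive axis $H$ is real, and by hypothesis it tends to $+\infty$ at $0$. Integrating along circles, we get $|\operatorname{Im}H|\le C\omega(|\zeta|)$, and $\operatorname{Re}H\to+\infty$ as $\zeta\to0$. So $G=\alpha+i\beta=\exp(-H)$ tends to $0$ at $0$. For small $\delta$ we have $0<\alpha<1$ and $|\beta|\le C\omega(|\zeta|)\alpha\le\alpha$ on $\mathcal Q\setminus\{0\}$.

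Take $(\phi_1,\phi_2,\phi_3)=(-i\sin G,1,-i\cos G)$. Then $x_2=y$ and
$$\partial_z(x_1,x_3)=\cosh\beta\,(\sin\alpha,\cos\alpha),\qquad\partial_y(x_1,x_3)=\sinh\beta\,(\cos\alpha,-\sin\alpha).$$
Since $\partial_zx_1>0$ away from $0$, the surface is a graph $x_3=u(x_1,x_2)$ over a neighbourhood of the origin in $\{x_2\ge0\}$. The function $u$ is continuous, it is smooth except at the origin, and
$$u_{x_1}=\cot\alpha,\qquad u_{x_2}=-\sinh\beta/\sin\alpha .$$
Thus $u_{x_1}\to\infty$ at the origin. As a function of $\zeta$, the derivative $u_{x_2}$ is bounded by $C\omega(|\zeta|)$, and its gradient is bounded by $C|G'|/|G|\le C\omega(|\zeta|)/|\zeta|$. So it has modulus $C\omega$ in $\zeta$. The map $\zeta\mapsto(x_2,x_3)$ is $C^1$-close to the identity. Hence
\begin{equation}\label{u2}
|u_{x_2}(x)-u_{x_2}(\tilde x)|\le C\omega\big(|x-\tilde x|+|u(x)-u(\tilde x)|\big).
\end{equation}

For a small $\delta_1>0$, let $\chi$ be as in the proof of (i) with $\delta_1$ in place of $\delta$. Put
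$$\Omega=\{(x_2-\delta_1)^2+|x''|^2+\chi(x_1)<\delta_1^2\},\qquad u_j(x)=u(x_1,x_2+1/j).$$
The domain $\Omega$ is smooth and convex. For large $j$, the $u_j$ are uniformly bounded solutions in $C^\infty(\overline\Omega)$, and $|Du_j(0)|\to\infty$.

On $\partial\Omega$ we have $\partial_\gamma u_j=\gamma_1\partial_1u_j+\gamma_2\partial_2u_j$. Since $\gamma_1=0$ for $|x_1|\le\delta_1$, the first term is bounded and Lipschitz, uniformly in $j$. By \eqref{u2}, $\partial_\gamma u_j$ is therefore uniformly bounded and has modulus $C\omega$ as a function of $(x,u_j(x))$. Extend it to a function $\psi_j(x,z)$ with the same bound and the same modulus. This proves (ii).
\end{proof}

\end{document}
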